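\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\R{\mathbb{R}}
\newcommand\X{\mathbb{X}}
\newcommand\Hm{\mathcal{H}}
\newcommand\cH{\check{H}}
\newcommand\Rips{\mathrm{Rips}}
\newcommand\dist{\mathrm{dist}}
\newcommand\he{\hat\epsilon}
\newcommand{\myparagraph}[1]{\par\vspace*{0.1in}\noindent{\bf #1~}}

\title{Declutter by Cycles: Parameter-free denoising without uniformity or a density gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sample of a hidden space $K$ is often mixed with outliers. Provable methods for removing them usually need the outliers to be sparser than the signal, and they need either a tuned parameter or a uniform sample. Buchet, Dey, Wang and Wang asked whether a topological assumption on $K$ can replace uniformity. We show that for random samples it replaces all three requirements.

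We give one algorithm, which takes no parameter and reads only pairwise distances. Its output converges in Hausdorff distance to any closed connected Lipschitz manifold sampled with density bounded below, under \emph{every} absolutely continuous ambient noise. The noise may make up any fraction of the data less than one, and it may be denser than the signal. The dimension is unknown, and an adversary may insert $o(n)$ further points. More generally, the algorithm works in any complete separable metric space whenever the sampling measure has no atoms and carries exactly one cycle. For smooth manifolds it also bounds its own error, recovers the homotopy type, and has finite-sample polynomial rates under $L^p$ noise for every $p>1$. If connectedness, the absence of boundary, or the lower bound on the density is dropped, no algorithm is consistent.
\end{abstract}

\section{Introduction}\label{sec:intro}

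Points measured from a geometric object come mixed with points that have nothing to do with it. We call the object the \emph{ground truth} $K$, and the extra points \emph{ambient noise} or \emph{clutter}. A denoising algorithm should select a subset of the data that is close to $K$ in Hausdorff distance. The usual method is to keep the points where the data are dense. This raises two difficulties: someone has to say how dense is dense enough, and the noise must be less dense than that.

Buchet, Dey, Wang and Wang~\cite{BDWW} addressed the first difficulty. Let $d_{P,k}(x)$ be the root mean square distance from $x$ to its $k$ nearest points of $P$~\cite{CCM}. They call $P$ an \emph{$\epsilon$-noisy sample} of $K$ if
\begin{equation}\label{eq:noisy}
d_{P,k}\le\epsilon\ \text{ on }K,\qquad \dist(\cdot,K)\le d_{P,k}+\epsilon\ \text{ everywhere}.
\end{equation}
Their algorithm {\sf Declutter} has error $7\epsilon$ when it is given $k$. A second algorithm does without $k$, provided that the sample is uniform near $K$, within a fixed constant, at all scales above some scale. They asked whether uniformity can be traded for topology, for instance for the assumption that $K$ is a simply connected manifold without boundary. They also asked whether the Hausdorff error can be estimated without a parameter.

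In the statistical literature the clutter is typically uniform, and the thresholds are computed from the parameters of the model~\cite{GPVW,BRSSW,AL,KR}. Aamari and Knop~\cite{AK} allow a general clutter law if it is known. Aamari and Berenfeld~\cite{AB} treat mixtures of smooth manifolds with densities bounded above and below, given scale parameters. Vishwanath et al.~\cite{VSFK} adapt to an unknown number of outliers when estimating persistence diagrams, given the other constants of the model. The parameter-free methods of Dey, Dong and Wang~\cite{DDW} and of Divol~\cite{Divol} do not treat clutter. We know of no earlier guarantee, with or without parameters, that covers all unknown clutter densities.

\myparagraph{New work.}
Let $K\subset\R^D$ be a closed connected Lipschitz submanifold of dimension $1\le d<D$, and let $\Hm^d$ be Hausdorff measure. Draw points independently from
\begin{equation}\label{eq:model}
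\mu=f\,\Hm^d|_K+\gamma\,dx,\qquad \inf_K f>0,\qquad \gamma\in L^1(\R^D),\ \gamma\ge0 .
\end{equation}
Our algorithm {\sf CycleDeclutter} receives only the pairwise distances. Almost surely it eventually finds $d$, and its output converges to $K$. This remains true if an adversary inserts $o(n)$ points.

Nothing else is assumed. The density $f$ may be unbounded or adapted to a feature size, and $K$ need not be orientable or simply connected. The clutter density may behave like $|x-x_0|^{-s}$ with $s>D-d$ around a dense set of points $x_0$. Small balls around these points then hold far more data than typical balls on $K$, so every density threshold that keeps $K$ also keeps outliers.

The model~\eqref{eq:model} is a special case. In Section~\ref{sec:prelim} we define the \emph{cycles} of a measure on a metric space. They are the candidates for a ground truth without boundary. Our main result, Theorem~\ref{thm:main}, says that if there is exactly one candidate, the algorithm finds it. The algorithm uses a cycle twice. It first finds the most heavily sampled persistent cycle, which calibrates the dimension and the density. It then discards a point if the cycle can be routed far away from it, however dense the data around that point are.

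Section~\ref{sec:smooth} treats smooth $K$. There the algorithm returns a bound $\he\to0$ on its own error, and balls of radius $5\he$ around the output have the homotopy type of $K$. We also prove finite-sample rates for $\gamma\in L^p$. Section~\ref{sec:lower} shows that the hypotheses are needed. In particular, in the worst-case model~\eqref{eq:noisy} the question of~\cite{BDWW} has a negative answer even for smooth spheres.

\myparagraph{Remark.}
The closest earlier idea is due to Bobrowski, Mukherjee and Taylor~\cite{BMT}, who use the top homology of a closed connected manifold to choose a level of a density estimate. They need the dimension and a bandwidth, and they assume that a range of level sets already has the right homotopy type. We also use nested pairs of Rips complexes~\cite{CO} and the standardness condition of support estimation (see~\cite{CGLM}). Chen and Freedman~\cite{CF} localize a homology class by testing whether a ball carries it; we test complements of balls. Lemma~\ref{lem:detour} is a form of the Federer--Fleming deformation~\cite{FF}, used as in estimates of the filling radius~\cite{Gromov}.

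\section{Preliminaries}\label{sec:prelim}

Throughout, $\X$ is a complete separable metric space and $\mu$ is a Borel probability measure on $\X$ \emph{without atoms}. Balls $B(x,r)$ are closed, $U^t$ is the closed $t$-neighborhood of $U$, and $\delta_H$ is the Hausdorff distance. The input $P$ is a multiset of $n$ points, and $r_i(x)$ is the distance from $x$ to its $i$-th nearest point of $P$. Each $r_i$ is $1$-Lipschitz. We fix $k=\lceil12\log n\rceil$, with the natural logarithm.

\myparagraph{Homology.}
Coefficients are in $\mathbb F_2$. The complex $\Rips_t(U)$ consists of the finite subsets of $U$ of diameter at most $t$, and $H_j(U;t)$ is its homology. An \emph{$\eta$-shift} is a map $U\to U'$ that moves each point by at most $\eta$. Any two $\eta$-shifts are contiguous as maps $\Rips_t(U)\to\Rips_{t+2\eta}(U')$, so they agree on homology~\cite{CdSO}.

For compact $E$, the inverse limit of $H_j(E;t)$ as $t\to0$ is the \v Cech homology $\cH_j(E)$~\cite{Dowker}. We use the following classical facts~\cite{ES,HW}, where $\dim$ is covering dimension.
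\begin{enumerate}
\item[(T1)] On compact metric spaces, $\cH_*$ has Mayer--Vietoris sequences and takes directed intersections to inverse limits.
\item[(T2)] For compact $E'\subseteq E$ and $j\ge1$, the map $\cH_j(E')\to\cH_j(E)$ is injective if $\dim(E\setminus E')\le j$, and surjective if $\dim(E\setminus E')<j$.
\item[(T3)] A closed connected $d$-manifold has $\cH_d=\mathbb F_2$, and its proper closed subsets have $\cH_d=0$. Compact subsets of $\R^D$ have $\cH_j=0$ for $j\ge D$.
\item[(T4)] (Szpilrajn) If $\Hm^j(S)=0$, then $\dim S<j$.
\end{enumerate}

\myparagraph{Cycles of a measure.}
For an integer $j\ge1$ and $\theta,R>0$, put
$$E_j(\theta,R)=\{x\in\X:\ \mu(B(x,r))\ge\theta(r/R)^j\text{ for all }0<r\le R\}.$$
This set is closed and totally bounded, hence compact. A compact set is \emph{$j$-standard} if it lies in some $E_j(\theta,R)$. Finite unions of $j$-standard sets are $j$-standard.

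If $E$ is $j$-standard, there is a constant $C$ such that
\begin{equation}\label{eq:dominate}
\Hm^j(S)\le C\mu(S)\quad\text{for all Borel sets }S\subseteq E.
\end{equation}
To see this, cover $S$ by small balls centered in $S$ and contained in an open set $O\supseteq S$. Select disjoint ones whose $5$-fold enlargements cover $S$. The $j$-th powers of their radii sum to at most $R^j\mu(O)/\theta$. Now take the infimum over $O$.

In particular $\dim E\le j$ by (T4). By (T2), inclusions between $j$-standard sets are injective on $\cH_j$. Let $Z_j(\mu)$ be the union, that is, the direct limit, of the groups $\cH_j(E)$ over all $j$-standard sets $E$.

\begin{definition}
A \emph{cycle of $\mu$} is a nonzero element $\zeta$ of $Z_j(\mu)$ for some $j\ge1$. Its \emph{dimension} is $j$. Its \emph{support} is the smallest $j$-standard set $E$ with $\zeta\in\cH_j(E)$.
\end{definition}

The support exists by (T1). The sets that carry $\zeta$ are closed under finite intersections by Mayer--Vietoris, so their common intersection carries $\zeta$.

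\begin{proposition}\label{prop:example}
Let $K\subseteq\X$ be a $d$-standard closed connected topological $d$-manifold. Suppose that for each $j\ge1$ and each compact $E$ with $\Hm^j(E)<\infty$, we have $\mu(E\setminus K)=0$, and also $\mu(E)=0$ if $j<d$. When $\X=\R^D$, assume this only for $j<D$. Then $\mu$ has exactly one cycle, and its support is $K$. This applies to every measure of the form~\eqref{eq:model}.
\end{proposition}
\begin{proof}
Let $E$ be $j$-standard, so that $\Hm^j(E)<\infty$. In $\R^D$ we may assume $j<D$ by (T3). If $j<d$, then \eqref{eq:dominate} and (T4) give $\dim E<j$, so $\cH_j(E)=0$. If $j\ge d$, they give $\dim(E\setminus K)<j$, so $\cH_j(E\cap K)$ maps onto $\cH_j(E)$. The group $\cH_j(E\cap K)$ vanishes unless $j=d$ and $E\supseteq K$, and in that case it is $\mathbb F_2$.

In~\eqref{eq:model}, small balls of radius $r$ on $K$ have $\Hm^d$-measure at least a constant times $r^d$, so $K$ is $d$-standard. Sets of finite $\Hm^j$-measure are Lebesgue null for $j<D$ and $\Hm^d$-null for $j<d$.
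\end{proof}

Until Section~\ref{sec:lower}, we assume that $\mu$ has exactly one cycle $\zeta$, of dimension $d$ and with support $K$.

\myparagraph{Sampling condition.}
For $0<u<1$, let $r_\mu(u)$ be the least $r$ such that $\mu(B(x,r))\ge u$ for all $x\in K$. If $K\subseteq E_d(\theta,R)$, then $r_\mu(u)\le R(u/\theta)^{1/d}$ for $u\le\theta$. A maximal family of disjoint balls shows that $K$ is covered by at most $1/u$ balls of radius $2r_\mu(u)$ centered on $K$. Since $\Hm^d(K)>0$, it follows that $r_\mu(u)$ has order exactly $u^{1/d}$ as $u\to0$.

\begin{definition}\label{def:sample}
A sequence of inputs $P$ with sizes $n\to\infty$ \emph{samples $\mu$} if
\begin{enumerate}
\item the empirical measures of $P$ converge weakly to $\mu$;
\item for all large $n$, we have $r_i(x)\le4r_\mu(3i/n)$ for all $x\in K$ and $k\le i\le n/4$.
\end{enumerate}
\end{definition}

This condition is deterministic. Random samples satisfy it, even after corruption.

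\begin{lemma}\label{lem:random}
Draw $N\ge2$ points independently from $\mu$. Let an adversary add up to $N/2$ points, for a total of $n$, and move each original point by at most $r_\mu(3k/n)$. With probability at least $1-N^{-2}$, the inequalities in Condition 2 hold whatever the adversary does. If $N\to\infty$ and $o(N)$ points are added, the resulting sequence almost surely samples $\mu$.
\end{lemma}
\begin{proof}
Let $12\log N\le i\le3N/8$ and $r=r_\mu(2i/N)$. Cover $K$ by at most $N/(2i)$ balls of radius $2r$ centered on $K$. By Chernoff's bound, each concentric ball of radius $r$ has fewer than $i$ sample points with probability at most $e^{-i/4}$. The sum of these probabilities over all balls and all $i$ is at most $N^{-2}$. Outside these events, $r_i\le3r$ on $K$ before the points are moved. As $2i/N\le3i/n$, Condition 2 follows. The last claim follows from the Borel--Cantelli lemma and the almost sure weak convergence of empirical measures.
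\end{proof}

\section{Decluttering by cycles}\label{sec:algo}

We replace the $k$-distance by a function that looks at many scales at once. For $j\ge1$, $k\le m\le n$ and $h>0$, put
$$s_{j,m}(x)=\max_{k\le i\le m}(k/i)^{1/j}r_i(x),\qquad V_{j,m}(h)=\{v\in P:\ s_{j,m}(v)\le h\},\qquad R=h(m/k)^{1/j}.$$
The function $s_{j,m}$ is $1$-Lipschitz. We call $R$ the \emph{outer radius} of $V=V_{j,m}(h)$. A point $v\in P$ lies in $V$ exactly when $B(v,R(i/m)^{1/j})$ holds at least $i$ points for every $k\le i\le m$. Thus $V$ is an empirical version of $E_j(m/n,R)$. By counting the points in disjoint balls, we get:
\begin{equation}\label{eq:cover}
\text{for $h\le r\le R$, at most $2(n/k)(h/r)^j$ balls of radius $2r$ centered in $V$ cover $V$.}
\end{equation}
For $r=R$, at most $n/m$ balls suffice.

\begin{definition}
A triple $(j,m,h)$ with $4k\le m\le n$ is \emph{persistent} if the map $H_j(V;2h)\to H_j(V;6R)$ is nonzero.
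\end{definition}

This map factors through a $2R$-shift onto at most $n/m$ points. So a persistent triple satisfies
\begin{equation}\label{eq:basic}
j+2\le n/m\qquad\text{and}\qquad\operatorname{diam}V>6R .
\end{equation}
In $\R^D$ it also satisfies $j<D$, because the map factors through the nerve of the balls of radius $2h$ around $V$.

\begin{algorithm}[ht]
\caption{{\sf CycleDeclutter}($P$)}
\DontPrintSemicolon
\KwData{Point set $P$}
\KwResult{Denoised set $Q$, dimension $j$, error estimate $\he$}
Choose any persistent triple $(j,m,h)$ with $m$ as large as possible.\;
Set $g=32h$ and $W=V_{j,\lfloor m/4\rfloor}(g)$.\;
Let $L$ be the last of the complexes $\Rips_t(W)$, $t\ge2g$, in which $H_j(W;2g)$ has nonzero image. Call $U\subseteq W$ \emph{essential} if $H_j(U;2g)\to H_j(L)$ is nonzero.\;
Define the \emph{detour radius} $\rho(x)=\max\{\dist(x,U):U\text{ essential}\}$.\;
Find the least $\delta$ for which $Q=\{v\in W:\rho(v)\le\delta\}$ is essential.\;
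Return $Q$, $j$ and $\he=\delta+5g$.\;
\end{algorithm}

If line 1 or line 3 finds nothing, the algorithm returns $P$. Supersets in $W$ of essential sets are essential. Hence $\rho(v)$ is the largest $r$ for which $\{w\in W:\dist(v,w)\ge r\}$ is essential, and it is found with $O(n)$ rank computations. For fixed $j$ and $m$, the complexes in line 1 change at only $O(n^2)$ values of $h$. We try $m=n,n-1,\dots$ in turn, together with the values of $j$ allowed above. In $\R^D$ the running time is $n^{O(D)}$.

\begin{theorem}\label{thm:main}
Let $\mu$ be a probability measure without atoms on a complete separable metric space. Suppose that $\mu$ has exactly one cycle, of dimension $d$ and with support $K$. On every sequence of inputs that samples $\mu$, Algorithm {\sf CycleDeclutter} returns $j=d$ for all large $n$, and
$$\delta_H(Q,K)\to0,\qquad\he\to0 .$$
For large $n$ it runs in polynomial time, with an exponent that depends only on $\mu$.
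\end{theorem}

With Proposition~\ref{prop:example} and Lemma~\ref{lem:random}, this gives the statement made in the introduction.

\myparagraph{Proof for Theorem~\ref{thm:main}.}
Lemmas~\ref{lem:include} and~\ref{lem:survive} show that $K$ produces a persistent triple with $m$ proportional to $n$. Lemma~\ref{lem:limit} shows that any triple this heavy produces a cycle of $\mu$ in the limit, which can only be $\zeta$. Lemma~\ref{lem:prune} turns this into a bound on the Hausdorff distance.

\begin{lemma}\label{lem:include}
Suppose that the inequalities in Condition 2 hold and that $K\subseteq E_d(\theta,R_0)$. If $k\le m\le\min(\theta n/3,n/4)$ and $h\ge8R_0(3k/(\theta n))^{1/d}$, then $s_{d,m}\le h/2$ on $K$, and $K\subseteq V_{d,m}(h)^{h/2}$.
\end{lemma}
\begin{proof}
For $x\in K$ and $k\le i\le m$ we have $r_i(x)\le4R_0(3i/(\theta n))^{1/d}$, which gives $s_{d,m}(x)\le h/2$. The point of $P$ nearest to $x$ is within $h/2$ of $x$. It lies in $V_{d,m}(h)$ because $s_{d,m}$ is $1$-Lipschitz.
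\end{proof}

Suppose that $V=V_{d,m}(h)$ and $K\subseteq V^{h/2}$. We call $V\cap K^{h/2}$ the \emph{core} of $V$. An $(h/2)$-shift of $K$ into the core sends $\zeta$ to a class in $H_d(V\cap K^{h/2};2h)$. A representative of this class is a \emph{core cycle}. The next lemma says that $V$ is too small to fill a core cycle, wherever its other points lie.

We first need a Lipschitz map $F:\X\to\R^{d+1}$ such that
\begin{equation}\label{eq:F}
|F|\ge1\text{ on }K,\qquad F_*\zeta\neq0\text{ in }H_d(\R^{d+1}\setminus\{0\}).
\end{equation}
Since $\dim K\le d$, the class $\zeta$ is nonzero in some nerve of $K$ of dimension $d$. Choose a $d$-simplex of the cycle that represents it there, and collapse the complement of the interior of this simplex. Composing with the canonical map to the nerve gives a continuous map $\phi:K\to S^d$ with $\phi_*\zeta\ne0$. Approximate $2\phi$ within $1$ by a Lipschitz map, and extend each coordinate to $\X$. This gives $F$. Let $\Lambda$ be its Lipschitz constant.

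\begin{lemma}\label{lem:survive}
Let $V=V_{d,m}(h)$ have outer radius $R$, and let $K\subseteq V^{h/2}$. If $h\le r\le R$ and $2(n/k)h^d\,r\,(16\Lambda)^{d+1}<1$, then a core cycle does not bound in $\Rips_{6r}(V)$.
\end{lemma}
\begin{proof}
Extend $F$ linearly over simplices. The hypothesis gives $\Lambda h<1/16$, so $\Rips_{2h}(K^{h/2})$ is mapped outside $B(0,1/2)$. In this complex a core cycle $z$ represents $\zeta$. Hence $F(z)$ has odd winding number around every point of $B(0,1/2)$.

Suppose that $z=\partial c$ in $\Rips_{6r}(V)$. Then $F(c)$ covers $B(0,1/2)$. By~\eqref{eq:cover}, $F(c)$ lies in at most $2(n/k)(h/r)^d$ balls of radius $8\Lambda r$. Comparing volumes gives $1\le2(n/k)(h/r)^d(16\Lambda r)^{d+1}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:limit}
Consider inputs that satisfy Condition 1, and sets $V_n=V_{j,m_n}(h_n)$ with $j$ fixed, $m_n/n\to\theta>0$, and outer radii tending to $R_\infty\in(0,\infty)$. Let $\emptyset\ne U_n\subseteq V_n$, and let $z_n$ be a $j$-cycle of $\Rips_{2h_n}(U_n)$. Then the following hold along a subsequence.
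\begin{enumerate}
\item[(a)] $U_n$ converges in Hausdorff distance to a compact set $E\subseteq E_j(\theta,R_\infty)$.
\item[(b)] There is a \emph{limit class} $\xi\in\cH_j(E)$: for each $t>0$, the nearest-point shift of $z_n$ to $E$ represents $\xi$ in $H_j(E;t)$ for all large $n$.
\item[(c)] If $\xi=0$, then for each $t>0$ the cycle $z_n$ bounds in $\Rips_t(U_n)$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $k=o(n)$, we have $h_n\to0$.

(a) Take any points $v_n\in V_n$, and fix $0<u\le1$. Using $i=\lceil um_n\rceil$, we see that a ball of radius $R_\infty u^{1/j}+o(1)$ around $v_n$ has empirical mass at least $u\theta-o(1)$. The empirical measures are tight, so these balls eventually meet a fixed compact set. As $u$ is arbitrary, the sequence $(v_n)$ is totally bounded. By the portmanteau theorem, each of its limit points $x$ satisfies $\mu(B(x,R_\infty u^{1/j}))\ge u\theta$ for all $u$. So $V_n$ lies within $o(1)$ of the compact set $E_j(\theta,R_\infty)$. The nonempty compact subsets of a compact space form a compact space under $\delta_H$, and (a) follows.

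(b) The image of $H_j(E;t/2)$ in $H_j(E;t)$ is finite, because the map factors through a shift to a finite $(t/4)$-net. For large $n$, the class of the shifted cycle lies in this image. A diagonal subsequence makes this class eventually constant for each of $t=1,1/2,1/3,\dots$. The constant values are compatible, and they define $\xi$.

(c) Shift a filling in $\Rips_{t/2}(E)$ back to $U_n$. Its boundary is an $o(1)$-shift of $z_n$, which is homologous to $z_n$ in $\Rips_t(U_n)$.
\end{proof}

\begin{lemma}\label{lem:prune}
Suppose that $W\cap K^{g/2}$ is essential, and let $\Delta=\max_K\rho$. Then $\delta\le\Delta+g/2$, $\,Q\subseteq K^{\delta+g/2}$ and $K\subseteq Q^\Delta$.
\end{lemma}
\begin{proof}
The function $\rho$ is $1$-Lipschitz, so $\rho\le\Delta+g/2$ on the essential set $W\cap K^{g/2}$. This bounds $\delta$. For $q\in Q$ we have $\dist(q,W\cap K^{g/2})\le\rho(q)\le\delta$. For $x\in K$ we have $\dist(x,Q)\le\rho(x)$, because $Q$ is essential.
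\end{proof}

\myparagraph{Putting everything together.}
\emph{Step 1: the chosen $m$ is proportional to $n$.} Let $K\subseteq E_d(\theta_0,R_0)$. Put $h_0=8R_0(3k/(\theta_0n))^{1/d}$ and $m_0=\lfloor\theta_1n\rfloor$, where $\theta_1\le\theta_0/4$. Then $c_0=(n/k)h_0^d$ is a constant, and the outer radius of $V_{d,m_0}(h_0)$ is at most $(c_0\theta_1)^{1/d}$. Lemma~\ref{lem:include} applies for large $n$. If $\theta_1$ is small enough in terms of $\mu$, so does Lemma~\ref{lem:survive}, with $r$ equal to the outer radius. Thus $(d,m_0,h_0)$ is persistent.

The chosen triple $(j,m,h)$ therefore has $m\ge m_0$. By~\eqref{eq:basic}, only bounded values of $j$ are ever examined. This proves the claim on the running time.

\emph{Step 2: its outer radius $R$ is bounded above and below.} Choose a compact set $T$ of empirical mass greater than $1-\theta_1/2$ for all $n$. For large $n$, each ball $B(v,R)$ with $v\in V=V_{j,m}(h)$ meets $T$. So $6R<\operatorname{diam}V\le2R+\operatorname{diam}T$, and $R$ is bounded. If $R\to0$ along a subsequence, these balls accumulate at a point of $\mu$-mass at least $\theta_1/2$. This is impossible, as $\mu$ has no atoms. In particular, $g\to0$ and $(n/k)g^j=32^jR^jn/m$ is bounded.

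It suffices to show that every subsequence has a further subsequence on which the remaining conclusions hold. So we pass to subsequences freely, and assume that $j$ is constant, $m/n\to\theta>0$ and $R\to R_\infty\in(0,\infty)$.

\emph{Step 3: $j=d$, and $W$ covers $K$.} Apply Lemma~\ref{lem:limit} to $V$ and a cycle that witnesses persistence. By (c), the limit class is nonzero. By (a), it is a cycle of $\mu$, so it equals $\zeta$. Hence $j=d$ and $K\subseteq E_d(\theta,R_\infty)$. For large $n$ this gives
\begin{equation}\label{eq:calib}
K\subseteq E_d\bigl(3m/(4n),R\bigr).
\end{equation}
Since $8R(4k/m)^{1/d}\le32h=g$, Lemma~\ref{lem:include} gives $K\subseteq W^{g/2}$. The outer radius of $W$ is at least $R$. By Step 2 and Lemma~\ref{lem:survive}, there is a fixed $\ell>0$ such that a core cycle $z^0$ of $W$ does not bound in $\Rips_\ell(W)$. So $L$ exists, and $L\supseteq\Rips_\ell(W)$.

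\emph{Step 4: the core of $W$ is essential.} Let $z$ be a cycle of $\Rips_{2g}(W)$ that is nonzero in $L$. Apply Lemma~\ref{lem:limit} to $W$, with $z$ and with $z^0$. Neither cycle bounds in $\Rips_\ell(W)$, so both limit classes equal $\zeta$. The limit class of $z+z^0$ is then zero, so $z+z^0$ bounds in $\Rips_\ell(W)$ for large $n$. Hence $z^0$ is nonzero in $L$.

\emph{Step 5: $\Delta\to0$.} Otherwise, along a subsequence, there are essential sets $U_n$ and points $x_n\in K$ with $\dist(x_n,U_n)$ bounded below. Each $\Rips_{2g}(U_n)$ contains a cycle that does not bound in $\Rips_\ell(U_n)$. By Lemma~\ref{lem:limit}, a Hausdorff limit of the sets $U_n$ carries $\zeta$, so it contains $K$. This is a contradiction. Lemma~\ref{lem:prune} now proves the theorem. \hfill$\blacksquare$

\myparagraph{Extensions.}
The proof uses only that $12\log n\le k=o(n)$. With the fixed rule $k=\lceil n/\log n\rceil$, Lemma~\ref{lem:random} allows every point to be moved by $o((\log n)^{-1/d})$. This covers all polynomially small perturbations.

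One integer input is enough for more general ground truths, such as graphs without bridges or $d$-manifolds with several components. Suppose that $Z_d(\mu)$ has finite dimension $b\ge1$ and that the other $Z_j(\mu)$ vanish. Let $K$ be the union of the supports of the cycles. Replace ``nonzero'' by ``of rank at least $b$'' in the definition of a persistent triple and in line 3. Then Theorem~\ref{thm:main} still holds. Indeed, Lemma~\ref{lem:survive} applies to each of the $2^b-1$ cycles. By Lemma~\ref{lem:limit}(c), any $b$ cycles that stay independent at a fixed scale have limit classes that form a basis of $Z_d(\mu)$, so the limit set contains $K$. In Step 4, each of these cycles is compared with a core cycle of its own limit class.

\section{Error bounds for smooth ground truths}\label{sec:smooth}

In this section $K\subset\R^D$ is a closed connected $C^2$ submanifold of dimension $d$ and reach at least $\tau>0$. The nearest-point projection $\pi$ onto $K$ is continuous on $K^t$ for $t<\tau$. Every $y\in K$ is within $|y-x|^2/(2\tau)$ of the tangent flat at any $x\in K$~\cite[Theorem 4.18]{Federer}. For $x\in K$ and $r\le\tau/4$, the volume of $K\cap B(x,r)$ equals that of a flat $d$-ball of radius $r$ up to a factor $1+O_d(r^2/\tau^2)$~\cite[Lemma 2.3]{Divol}. For a Rips cycle $z$, let $\bar z$ be the singular cycle obtained by drawing its simplices linearly in $\R^D$.

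\begin{lemma}\label{lem:tube}
(a) Let $U$ be finite, and let $z$ be a cycle of $\Rips_s(U)$. If $\bar z$ bounds in $U^t$ with $t\ge s$, then $z$ bounds in $\Rips_{3t}(U)$.

(b) Let $y$ be a singular $j$-cycle with image $Y\subseteq K^t$, where $j\ge d$ and $0<t<\tau$. Either $y$ bounds in $Y^{2t}$, or else $j=d$, $K\subseteq Y^t$, and $y$ is homologous in $Y^t$ to the fundamental class $[K]$.
\end{lemma}
\begin{proof}
(a) Subdivide a filling into simplices of diameter at most $t$, and move each vertex to a nearest point of $U$. The result is a chain of $\Rips_{3t}(U)$. Its boundary and $z$ are the images of $z$ under two chain maps. Both maps send a simplex $\sigma$ into the full simplex on $U\cap(\operatorname{conv}\sigma)^s$, which has diameter at most $3s$. By the acyclic carrier lemma, the two cycles are homologous in $\Rips_{3s}(U)$.

(b) The straight homotopy from $y$ to $\pi(y)$ stays in $Y^t$. Let $O$ be the open $t$-neighborhood of $\pi(Y)$ in $K$. The group $H_j(O)$ vanishes unless $j=d$ and $O=K$. So $\pi(y)$ either bounds in $O$ or represents $[K]$. In the second case $\pi(Y)=K$.
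\end{proof}

\begin{theorem}\label{thm:certificate}
Under the hypotheses of Theorem~\ref{thm:main}, with $K$ as above, we have $\delta_H(Q,K)\le\he$ for all large $n$. Moreover, for all large $n$ the union of the open balls of radius $5\he$ around $Q$ is homotopy equivalent to $K$.
\end{theorem}
\begin{proof}
The previous proof shows that the core of $W$ is essential, that $L\supseteq\Rips_\ell(W)$, and that $\he$ is eventually much smaller than $\ell$ and $\tau$. We use only these three facts.

Lemma~\ref{lem:prune} gives $Q\subseteq K^{\delta+g/2}$. Let $z$ be a cycle of $\Rips_{2g}(Q)$ that is nonzero in $L$. The image $Y$ of $\bar z$ lies in $Q^{2g}$, hence in $K^t$ for $t=\delta+5g/2$. If $\bar z$ bounded in $Y^{2t}$, then $z$ would bound in $\Rips_{6t+6g}(Q)\subseteq L$ by Lemma~\ref{lem:tube}(a). So Lemma~\ref{lem:tube}(b) gives $K\subseteq Y^t\subseteq Q^{\he}$.

For the last claim we use~\cite[Theorem 4.6]{CCL}: if $\delta_H(Q,K)\le\epsilon<\tau/17$ and $4\epsilon\le\alpha<\tau-3\epsilon$, then the open $\alpha$-neighborhood of $Q$ is homotopy equivalent to $K$.
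\end{proof}

In particular, one can resample without a parameter. For large $n$, the set $P\cap Q^{\he}$ keeps every input point on $K$ and lies within $2\he$ of $K$.

We next give a bound that holds uniformly, for finite samples.

\begin{theorem}\label{thm:rate}
For all $D\ge2$, $1<p<\infty$ and $A\ge1$ there is a constant $C$ with the following property. Let $\mu$ be as in~\eqref{eq:model} and supported in the unit ball. Suppose that $K$ is $C^2$ with reach at least $1/A$, that $f$ is $A$-Lipschitz with $1/A\le f\le A$, and that $\|\gamma\|_p\le A$. Draw $N\ge C$ points from $\mu$, and let an adversary insert $\eta N$ points, where $\eta\le1/C$. With probability at least $1-3N^{-2}$, Algorithm {\sf CycleDeclutter} returns $j=d$, and
$$\delta_H(Q,K)\le\he\le C\left(\epsilon+\epsilon^{(D-d)(p-1)/d}+\eta^{1/d}\right),\qquad\text{where }\epsilon=\Bigl(\frac{\log N}{N}\Bigr)^{1/d}.$$
\end{theorem}

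The term $\epsilon$ is the order of the largest gap in the sample on $K$. The second term dominates it exactly when $p<D/(D-d)$. This is the range in which the clutter can put much more than $r^d$ mass in balls of arbitrarily small radius $r$. The proof rests on the following lemma, which says that a cycle needs many points off $K$ in order to avoid a piece of $K$.

\begin{lemma}\label{lem:detour}
Let $z$ be a $j$-cycle of $\Rips_{2s}(U)$, where $U\subset\R^D$ is finite and $1\le j<D$. For an integer $M\ge0$, put $a=2^{D+3}s(M+1)^{1/j}$ and $t=3s+a\sqrt D$.
\begin{enumerate}
\item[(a)] If $M$ balls of radius $2s$ cover $U$, then $\bar z$ bounds in $U^{t}$.
\item[(b)] Suppose that $M$ balls of radius $2s$ cover $U\setminus K^s$, that $j\ge d$, and that $t<\tau$. Either $\bar z$ bounds in $U^{3t}$, or else $j=d$, $K\subseteq U^{3t}$, and $\bar z$ is homologous to $[K]$ in $U^{3t}$.
\end{enumerate}
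\end{lemma}
\begin{proof}
Enlarge the balls to radius $4s$. In case (a) they now contain $\bar z$. In case (b) they contain the part of $\bar z$ outside $K^{3s}$.

Translate a cubical grid of side $a$ uniformly at random. Let $S_i$ be the set of points with at least $i$ coordinates exactly midway between consecutive grid values. Each ball meets $S_j$ with probability at most $2^D(8s/a)^j\le1/(M+1)$. The $j$-dimensional polyhedron $\bar z$ almost surely misses $S_{j+1}$. Fix a translation for which $S_j$ misses all the balls and $S_{j+1}$ misses $\bar z$.

Successive radial projections from the centers of faces deform $\R^D\setminus S_{j+1}$ onto the $j$-skeleton of the grid. Each point stays in its closed cube, and only points of $S_j$ reach the centers of $j$-faces. The deformed cycle is homologous, within the faces that it meets, to a cellular cycle $y$. A $j$-face can occur in $y$ only if the deformed cycle covers its center. Thus $\bar z$ is homologous to $y$ in $U^t$, and each face of $y$ lies within $a\sqrt D$ of a point of $\bar z$ on $S_j$.

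In case (a) there are no such points, so $y=0$. In case (b) they lie in $K^{3s}$. Then $y$ lies in $K^t\cap U^t$, and Lemma~\ref{lem:tube}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The constants $c,C>0$, and those implied by $\asymp$, depend only on $D,p,A$. We take $N$ large and $\eta$ small in terms of them, and we put $\tau=1/A$. Each of the following events has probability at least $1-N^{-2}$.
\begin{enumerate}
\item[(i)] The inequalities in Condition 2 of Definition~\ref{def:sample} hold.
\item[(ii)] For every ball $B$, the fraction of the $N$ points that lie in $B$ differs from $\mu(B)$ by at most $C\sqrt{\log N/N}$.
\item[(iii)] Let $\mu'$ be either summand in~\eqref{eq:model}. Every dyadic cube $I$ of side between $N^{-2}$ and $1$ holds at most $CN\mu'(I)+3^{-D}\log N$ points drawn from $\mu'$.
\end{enumerate}
Here (i) is Lemma~\ref{lem:random} and (ii) is the Vapnik--Chervonenkis inequality. For (iii), Chernoff's bound gives failure probability at most $(e/C)^{3^{-D}\log N}$ for one cube, and $O(N^{2D})$ of the cubes meet the unit ball. Assume all three events.

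\emph{Step 1: scales.} Fix $x_0\in K$, let $\pi_0$ be the orthogonal projection onto its tangent space, and put
$$F(x)=\frac{20}{\tau}\bigl(\pi_0(x-x_0),\ |x-x_0|-\tau/4\bigr).$$
Suppose that $x\in K$ and $|F(x)|<1$. Then $\tau/5<|x-x_0|<3\tau/10$. But the tangential part of $x-x_0$ is shorter than $\tau/20$, and so is its normal part, by the reach bound. This is impossible. Moreover, $F|_K$ meets the negative last axis only at $x_0$, where $\pi_0|_K$ is a local homeomorphism. So $F$ satisfies~\eqref{eq:F}, with $\Lambda\le30/\tau$.

Step 1 of the proof of Theorem~\ref{thm:main} now gives $m\ge cn$. As $\eta$ is small, each ball $B(v,R)$ with $v\in V=V_{j,m}(h)$ meets the unit ball. By~\eqref{eq:basic}, $R<1/2$. By (ii) such a ball has $\mu$-mass at least $c$, while its mass is at most $CR^d+CR^{D(1-1/p)}$. Hence $R\ge c$ and $h\asymp(k/n)^{1/j}$. Recall that $j<D$.

\emph{Step 2: few heavy balls lie off $K$.} Let $(U,s)$ be $(V,h)$ or $(W,g)$. Take a maximal family of disjoint balls of radius $s$, centered in $U$ if $j<d$, and in $U\setminus K^s$ if $j\ge d$. Let $M$ be their number. The doubled balls give the cover needed in Lemma~\ref{lem:detour}.

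Each of the $M$ balls holds at least $k$ points, and it meets at most $3^D$ dyadic cubes with side in $[s,2s)$. By (iii) and H\"older's inequality, the balls hold at most $CN(Mh^D)^{1-1/p}+M\log N$ clutter points in total. If $j\ge d$, they hold no points of $K$. If $j<d$, they hold at most $CNMh^d+M\log N\le Mk/2$ points drawn from $K$. They hold at most $\eta N$ inserted points. So $w=Mh^j\asymp Mk/n$ satisfies
$$w\le C\eta+C\,(wh^{D-j})^{1-1/p},\qquad\text{and hence}\qquad w\le C\bigl(\eta+h^{(D-j)(p-1)}\bigr).$$
For both choices of $(U,s)$, the number $t$ in Lemma~\ref{lem:detour} is therefore at most
$$t_*=C\bigl(h+h^{(D-j)(p-1)/j}+\eta^{1/j}\bigr).$$
We may assume that $t_*$ is smaller than any given constant.

\emph{Step 3: $j=d$ and $K\subseteq V^{3t_*}$.} Let $z$ witness the persistence of $(j,m,h)$. Since $9t_*<6R$, Lemma~\ref{lem:tube}(a) shows that $\bar z$ does not bound in $V^{3t_*}$. Lemma~\ref{lem:detour} gives both claims.

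\emph{Step 4: \eqref{eq:calib} holds.} Put $\lambda=m/(nR^d)\asymp1$. For $y\in K$, let $\psi(y,r)=r^{-d}\mu(K\cap B(y,r))$. By the volume estimate and the hypotheses on $f$, there is a constant $a_0\le R$ with the following property. For each $x\in K$, the values $\psi(y,r)$ with $y\in K\cap B(x,a_0)$ and $r\le a_0$ are within a factor $1.1$ of each other.

For $a_1\le a_0$, the set $K\cap B(x,a_0)$ contains the centers of at least $ca_1^{-d}$ disjoint balls of radius $a_1$. By H\"older's inequality, one of them, $B(y_x,a_1)$, has clutter mass at most $Ca_1^{d+(D-d)(1-1/p)}$. Fix the constant $a_1$ so small that this is at most $0.01\lambda a_1^d$.

Let $x\in K$ and $a_1\le r\le R$. By Step 3, $B(x,r)$ contains a ball of radius $r-3t_*$ centered in $V$. That ball holds at least $n\lambda(r-3t_*)^d-1$ points. By (ii),
$$\mu(B(x,r))\ge\lambda r^d-C\bigl(t_*+\eta+\sqrt{\log N/N}\bigr)\ge0.99\lambda r^d .$$
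Applying this at $y_x$ gives $\psi(y_x,a_1)\ge0.98\lambda$. Hence $\psi(x,r)\ge3\lambda/4$ for all $r\le a_1$. The two ranges of $r$ together give~\eqref{eq:calib}.

\emph{Step 5: conclusion.} As before, Lemmas~\ref{lem:include} and~\ref{lem:survive} give $K\subseteq W^{g/2}$. They also give a constant $\ell$ such that a core cycle $z^0$ does not bound in $\Rips_\ell(W)$, so $L\supseteq\Rips_\ell(W)$. We may assume $9t_*\le\ell$.

Let $U$ be essential, and let $z$ be a cycle of $\Rips_{2g}(U)$ that is nonzero in $L$. By Lemmas~\ref{lem:tube}(a) and~\ref{lem:detour}(b), $K\subseteq U^{3t_*}$. Hence $\Delta\le3t_*$. The same lemmas show that $\bar z$ and $\bar z^0$ are both homologous to $[K]$ in $W^{3t_*}$. So $z+z^0$ bounds in $\Rips_{9t_*}(W)\subseteq L$, and the core of $W$ is essential. Lemma~\ref{lem:prune} gives $\he\le Ct_*$, where $h\asymp\epsilon$. Finally, the proof of Theorem~\ref{thm:certificate} gives $\delta_H(Q,K)\le\he$.
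\end{proof}

Since $\he$ is the correct local scale, a local fit improves the estimate without any new parameter. For $q\in Q$, let $T_q$ be an affine $j$-flat that minimizes the $\lceil k/2\rceil$-th largest distance to the points of $P\cap B(q,5\he)$. Put $\hat K=\bigcup_{q\in Q}\bigl(T_q\cap B(q,2\he)\bigr)$.

\begin{corollary}
In Theorem~\ref{thm:rate}, let $\eta=0$ and $p>D/(D-d)$. After enlarging $C$, we have $\delta_H(\hat K,K)\le C(\log N/N)^{2/d}$ with the same probability.
\end{corollary}

This is the minimax rate for $C^2$ manifolds even when there is no clutter~\cite{KZ}.

\begin{proof}
Here $5g\le\he\le C\epsilon$. By (iii), $B(q,5\he)$ holds fewer than $k/4$ clutter points. Its other sample points are within $C\he^2$ of the tangent flat $T$ at $x=\pi(q)$. So fewer than $k/2$ points of this ball are farther than $C\he^2$ from $T_q$.

By Lemma~\ref{lem:include}, each ball of radius $g/2$ centered on $K\cap B(x,3\he)$ holds at least $k$ points. One of them is therefore within $C\he^2$ of both $T$ and $T_q$. The projections of these points to $T$ are $(\he/5)$-dense in $T\cap B(x,2\he)$, so their convex hull contains $T\cap B(x,\he)$. On $T$, the distance to $T_q$ is the norm of an affine map. It is thus $O(\he^2)$ on $T\cap B(x,\he)$, and hence on $T\cap B(x,10\he)$.

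The two flats have the same dimension, so $T_q\cap B(q,2\he)$ is within $C\he^2$ of $T$, and hence of $K$. Conversely, every point of $K$ is within $\he$ of some $q\in Q$, and therefore within $C\he^2$ of $T_q\cap B(q,2\he)$.
\end{proof}

\section{Necessity of the assumptions}\label{sec:lower}

We first show that topology alone does not remove the ambiguity in~\eqref{eq:noisy}. This is why our sampling condition refers to an underlying measure.

\begin{proposition}
For every $0<\epsilon<1$ there are smoothly embedded spheres $K,K'\subset\R^3$ with $\delta_H(K,K')\ge1$, and one input $P$ that is an $(\epsilon\cdot\operatorname{reach})$-noisy sample of each of them, for suitable values of $k$.
\end{proposition}
\begin{proof}
Let $K$ be the unit sphere. Obtain $K'$ by replacing a cap of diameter $\epsilon/2$ with a smooth finger that reaches distance $1$ from $K$. Choose a finite set $S\subset K'$ that is $(\epsilon\cdot\operatorname{reach}(K'))$-dense in $K'$, and such that $S\cap K$ is $\epsilon$-dense in $K$. Form $P$ from $S$ by giving each point of $S\cap K$ multiplicity $k_0\ge|S|/\epsilon$.

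Then~\eqref{eq:noisy} holds for $K'$ with $k=1$. With $k=k_0$, we have $d_{P,k}\le\epsilon$ on $K$. At most $|S|$ points of $P$ lie off $K$, each within distance $1$ of it. Since the root mean square dominates the mean, $d_{P,k}(x)\ge\dist(x,K)-|S|/k_0$ for all $x$.
\end{proof}

For random samples, each of the three hypotheses in~\eqref{eq:model} is needed. An estimator $\hat K$ is \emph{consistent} on a class of measures if $\delta_H(\hat K,K)\to0$ in probability for every measure in the class.

\begin{theorem}\label{thm:lower}
Consider measures $\mu=f\Hm^1|_K+\gamma\,dx$ on $\R^2$. No estimator is consistent on any one of the following classes:
\begin{enumerate}
\item[(a)] $K$ consists of one or two disjoint smooth simple closed curves, and $\inf f>0$;
\item[(b)] $K$ is a smooth compact arc, and $\inf f>0$;
\item[(c)] $K$ is a smooth simple closed curve, and $f>0$ everywhere.
\end{enumerate}
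\end{theorem}

The proof is a diagonal argument of the kind used for impossibility results in density testing~\cite{DL}. We first show that a random smooth curve cannot be told apart from clutter.

Let $\Gamma:[0,1]\to\R^2$ be a smooth embedded arc or closed curve with unit normal $\vec n$. Let $\beta$ be a smooth function that is positive on $(0,1)$ and zero elsewhere. For independent uniform variables $\xi_{l,i}\in[0,1]$ and a small constant $c>0$, put
$$\phi(u)=c\sum_{l\ge1}2^{-l^2}\sum_{0\le i<2^l}\xi_{l,i}\,\beta(2^lu-i).$$
This function is smooth and $C^1$-small, and it vanishes to infinite order at $0$ and $1$. Let $\Gamma_\phi=\Gamma+\phi\vec n$, and let $\lambda_\phi$ be the image under $\Gamma_\phi$ of the uniform measure on $[0,1]$. Its density with respect to length is bounded below.

\begin{lemma}\label{lem:blur}
Let $\sigma$ be a measure of mass $1-w$, and let $\mathcal A_n$ be events for samples of size $n$. Suppose that $\Pr(\mathcal A_n)\to1$ under $\sigma+w\lambda_\phi$ for every $\phi$. Then for every large $n$ there is an absolutely continuous probability measure $\nu$ such that $\Pr(\mathcal A_n)>3/4$ under $\sigma+w\nu$.
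\end{lemma}
\begin{proof}
By dominated convergence, the average of $\Pr(\mathcal A_n)$ over $\phi$ exceeds $0.9$ for large $n$. Choose $l$ with $n^22^{-l}<0.1$. Modify the experiment by giving each sample point its own independent copy of the variables $\xi_{l,i}$ of this level. The two experiments can be coupled to agree unless two parameters $u$ fall in the same dyadic interval of length $2^{-l}$. So $\mathcal A_n$ has probability greater than $0.8$ in the modified experiment.

Fix the variables of the other levels so that this remains true. The sample points are now independent, with law $\sigma+w\nu$. In normal coordinates along $\Gamma$, the measure $\nu$ has a uniform first coordinate. For almost every value of that coordinate, the second one is uniform on an interval. Hence $\nu$ is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\hat K$ is consistent. Let $K_0$ be a circle in cases (a) and (c), and a segment in case (b). Let $\mathcal A_n$ be the event $\delta_H(\hat K,K_0)>1$. Start with the uniform measure $\mu_0$ on $K_0$ and with $n_0=1$. We construct increasing integers $n_i$, and measures $\mu_i$ with ground truth $K_0$ and $\inf f>0$, such that $\Pr(\mathcal A_{n_i})>2/3$ under $\mu_i$.

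Choose a closed arc $J_i\subset K_0$, disjoint from the earlier ones, with $\mu_0(J_i)\le2^{-i}/(10n_{i-1})$. Choose a curve $\Gamma$ that reaches distance $3$ from $K_0$, as follows. In case (a), $\Gamma$ is a distant circle. In case (b), it prolongs the segment. In case (c), it joins the ends of $K_0\setminus J_i$ to form a smooth simple closed curve.

Modify $\mu_{i-1}$ by moving mass from $J_i$ to $\lambda_\phi$. Move half of the mass of $J_i$ in cases (a) and (b), and all of it in case (c). For every $\phi$, the new measure belongs to the class, and its ground truth is at Hausdorff distance greater than $2$ from $K_0$. So $\Pr(\mathcal A_n)\to1$. By Lemma~\ref{lem:blur}, we can replace $\lambda_\phi$ by an absolutely continuous measure so that $\Pr(\mathcal A_{n_i})>3/4$ for some $n_i>n_{i-1}$. In case (c), we then return to $J_i$ a positive fraction of the moved mass, small enough to keep this probability above $2/3$. The result is $\mu_i$.

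The total variation distance between $\mu_i$ and $\mu_{i-1}$ is at most $2^{-i}/(10n_{i-1})$. So the measures $\mu_i$ converge to a measure $\mu$ with ground truth $K_0$ and absolutely continuous clutter. Its density on $K_0$ is positive. In cases (a) and (b), it is at least half the density of $\mu_0$. Thus $\mu$ belongs to the class. But $\mu$ is within $1/(10n_i)$ of $\mu_i$, so under $\mu$ we have $\Pr(\mathcal A_{n_i})>2/3-1/10$ for every $i\ge1$. This contradicts consistency.
\end{proof}

\section{Discussions}\label{sec:discussion}

A closed connected manifold cannot lose a piece, or gain one of the same dimension, and remain closed and connected. This rigidity is what lets the data determine every parameter. Theorem~\ref{thm:lower} shows what happens without it.

Several questions remain. Our guarantees allow the points on $K$ to be perturbed only by amounts that tend to zero. Some restriction of this kind is forced, since a manifold blurred by fixed Gaussian noise is itself absolutely continuous clutter. It would be useful to adapt to the size of the perturbation within a narrower class of clutter. We do not claim that the exponents in Theorem~\ref{thm:rate} are optimal for small $p$ or for the adversarial term. Finally, the algorithm is polynomial but slow, and we have not tested it on data. By~\eqref{eq:cover}, the sets it examines have small nets at every scale, which suggests that sparse filtrations could make it practical.

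\end{document}
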